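\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Genericity assumption}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}

\title{Tropical bitangent classes and their conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Len and Markwig on a generic quartic with smooth tropicalization: every class of tropical bitangents has four lifts, and these can be distributed among its members according to any partition of $4$ except $3+1$. Reciprocity on the projective line shows that all lifts of a class touch the quartic along one conic. The resulting identity $q=H^2-\ell_1\ell_2\ell_3\ell_4$ accounts for both the number four and the missing partition. No local lifting multiplicities, tropical modifications or machine computations are needed.
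\end{abstract}

\maketitle

\section{Introduction}

This note is about the way in which the bitangents of a plane quartic tropicalize. A smooth complex quartic has $28$ bitangents by Pl\"ucker's theorem. A smooth tropical quartic may have infinitely many, but they form $7$ equivalence classes \cite{BLMPR}. An algebraic bitangent is a \emph{lift} of its tropicalization, and of the class containing it. The \emph{lifting multiplicity} of a tropical line is the number of its lifts. It was conjectured in \cite{BLMPR} that every class has four lifts, and Chan and Jiradilok proved this when the skeleton is a complete graph on four vertices \cite{CJ}. We give a new proof of the following result of Len and Markwig \cite[Theorem 4.1]{LM}.

\begin{theorem*}[See Theorem \ref{thm-main}]
For a generic plane quartic over the complex Puiseux series with smooth tropicalization, the lifting multiplicities in each class of tropical bitangents add up to $4$. The partitions arising in this way are exactly $4$, $2+2$, $2+1+1$ and $1+1+1+1$.
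\end{theorem*}

The proof in \cite{LM} determines a local lifting multiplicity for every type of tangency, with the help of tropical modifications and computer algebra, and then follows a tropical line through its class case by case. Cueto and Markwig refined this analysis to a list of $41$ shapes of classes \cite{CM}. The recent partition theorem for tritangents to space sextics \cite{CMR} also rests on a classification of tangencies. The total of four has a second proof, due to Jensen and Len \cite{JL}, which needs no genericity and extends to every genus. It uses the non-Archimedean uniformization of the Jacobian and the quadratic forms attached to theta characteristics. It does not distinguish between the members of a class, and so does not address the partitions.

Our argument treats both questions with one identity. The equation $q$ of the quartic has a square root on each bitangent, unique up to sign. We show that on the lifts of a class the signs can be chosen so that the square roots glue to a quadratic form $H$. Every lift then divides $H^2-q$, so there are at most four of them. Since $28=7\cdot4$, there are exactly four, and
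\[
q=H^2-\ell_1\ell_2\ell_3\ell_4 .
\]
Initial forms of this identity show that if three of the $\ell_i$ have the same tropicalization, then so has the fourth. The other four partitions are realized by Lagrange interpolation on a quartic with a triple point.

Several ideas are borrowed. The displayed form of a quartic, and the sign that decides whether three bitangents touch along a conic, are classical (see \cite[Section 6.1]{Do}). Bounding a set of bitangents by four through such a sign goes back to Zeuthen's work on real quartics \cite{Ze}. Lemma \ref{lem-reciprocity} is an explicit version of the isotropy statement for the Weil pairing in \cite[Proposition 4.3]{JL}, with a different proof. The equality $28=7\cdot4$ is used in \cite{CJ} with a lower bound in place of our upper bound. The number $\lambda$ in Lemma \ref{lem-initiallift} is the initial lift of \cite{LM}. Unlike \cite{LM}, we take Pl\"ucker's number as an input, and we neither compute the coefficients of the bitangents nor treat curves of higher degree.

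Section \ref{sec-prelim} collects the background. In Section \ref{sec-lifting} we construct the conic and study its initial forms. Section \ref{sec-quartics} completes the proof.

\section{Preliminaries}\label{sec-prelim}

Let $K=\CC\{\!\{t\}\!\}$, with absolute value $|a|=e^{-\val(a)}$. The \emph{initial coefficient} of $a\in K^*$ is the coefficient of its lowest power of $t$. Throughout, $q\in K[x,y,z]$ defines a smooth quartic $C$ whose tropicalization $\Gamma$ is smooth, that is, dual to a unimodular triangulation of the triangle of side $4$. A \emph{bitangent} is a line on which $q$ is a square, and we identify it with a linear form $\ell$ defining it. By Pl\"ucker's theorem $C$ has exactly $28$ bitangents \cite[Section 6.1]{Do}.

\subsection{Tropical bitangents}
We complete each end of $\Gamma$ by a point at infinity, so that every point of $C$ has a tropicalization. A linear form with only two terms defines a tropical line without a vertex, which we allow for the moment.

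A tropical line $\Lambda$ is \emph{bitangent} to $\Gamma$ at $P$ and $Q$ if $2P+2Q$ differs from the stable intersection $\Lambda\cdot\Gamma$ by the divisor of a piecewise linear function with integer slopes that is locally constant off $\Lambda\cap\Gamma$. The linear equivalence class of $P+Q$ depends only on $\Lambda$. Indeed, the edges on which the difference of two such functions has odd slope form a cycle modulo $2$ in the forest $\Lambda\cap\Gamma$, so there are none. Two tropical bitangents are \emph{equivalent} if they give the same divisor class \cite[Definition 3.8]{BLMPR}. These are the classes of \cite[Section 2.1]{LM}, where they are also described by continuous motion.

We use two standard facts. If a bitangent cuts out $2D$ on $C$, then its tropicalization is bitangent to $\Gamma$ at $\Trop(D)$ \cite{Mor}. There are exactly seven classes of tropical bitangents \cite[Theorem 3.9]{BLMPR}. We need only the upper bound, which holds because $P+Q$ is one of the seven effective theta characteristics of $\Gamma$ (\cite[Lemma 3.3]{BLMPR} and \cite{Zh}).

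\subsection{The special fibre}\label{subsec-model}
In the toric degeneration defined by the Newton subdivision, $C$ degenerates to a nodal union of lines with dual graph $\Gamma$ (see \cite{BPR,GRW} for the general theory). Let $S\subset C$ be a finite set containing the points on the coordinate lines. Replacing $t$ by a root of $t$ and blowing up, we get a regular model of $C$ over $\CC[[t]]$ whose special fibre is reduced and nodal, with components $X_v\cong\PP^1$, and in which the points of $S$ specialize to distinct smooth points. Its dual graph $\Sigma$, with an end for each $P\in S$, arises from $\Gamma$ by subdividing edges and attaching trees. The end belonging to $P$ retracts to $\Trop(P)$.

Let $f$ be a rational function on $C$ with zeros and poles in $S$. Write $F(v)$ for its order along $X_v$, and put $f_v=(t^{-F(v)}f)|_{X_v}$. The map $f\mapsto f_v$ is multiplicative, and has the following properties.
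\begin{enumerate}
\item[(M1)] At a node $p\in X_v\cap X_{v'}$ we have $\ord_pf_v=F(v')-F(v)$. If this is zero, then $f_v(p)=f_{v'}(p)$.
\item[(M2)] If $P\in C$ specializes to a smooth point $p\in X_v$ of the fibre, and no point of $S\setminus\{P\}$ does, then $\ord_pf_v=\ord_Pf$. If this is zero, then $f_v(p)$ is the initial coefficient of $f(P)$.
\end{enumerate}
For (M1), take local equations $a,b$ of $X_v,X_{v'}$ with $ab=t$; then $f$ is a unit times $a^{F(v)}b^{F(v')}$. For (M2), $f$ is a unit times $t^{F(v)}s^{\ord_Pf}$, where $s$ is a local equation of the closure of $P$.

\begin{lemma}\label{lem-squares}
Suppose that $\ddiv(f)=2D-2D'$. Then $\Trop(D)$ and $\Trop(D')$ are linearly equivalent on $\Gamma$ if and only if every $f_v$ is a square.
\end{lemma}

\begin{proof}
Extend $F$ linearly over the edges of $\Sigma$, with slope $\ord_Pf$ on the end of $P$. The outgoing slopes at $v$ are the orders of $f_v$ at the nodes and marked points of $X_v$, and $f_v$ has no other zeros or poles. So the slopes at $v$ add up to zero, and they are all even exactly when $f_v$ is a square. It follows that $F$ has even slopes on the attached trees, and that $F|_\Gamma$ has divisor $\pm2\Trop(D-D')$. A function on $\Gamma$ is determined up to a constant by its divisor. Hence $\Trop(D-D')$ is principal exactly when $F/2$ has integer slopes.
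\end{proof}

\subsection{Initial forms and genericity}
For a form $f\in K[x,y,z]$ and $w\in\QQ^3/\QQ(1,1,1)$, let $\ini_wf\in\CC[x,y,z]$ be the coefficient of the lowest power of $t$ in $f(t^{-w_1}x,t^{-w_2}y,t^{-w_3}z)$. If $\ell$ is a bitangent, then $\ini_wq$ is a square (possibly zero) modulo $\ini_w\ell$. To see this, use $\ell$ to eliminate a variable occurring in $\ini_w\ell$, and reduce.

The exponents of $\ini_wq$ are the vertices of a cell of a unimodular triangulation. Up to a monomial factor, $\ini_wq$ is therefore $1$, $1+X$ or $1+X+Y$ in suitable monomial coordinates. This has two consequences.
\begin{enumerate}
\item[(U1)] The curve $\ini_wq=0$ has no singular point in the torus. In particular, $\ini_wq$ can be a square only if it is a monomial.
\item[(U2)] If the coefficient of $z^k$ in $\ini_wq$ is divisible by $(x-\lambda y)^2$ with $\lambda\ne0$, then it is zero.
\end{enumerate}

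\begin{lemma}\label{lem-initiallift}
Let $f$ be an initial form of $q$ whose terms do not all have the same degree in $z$. There is at most one $\lambda\in\CC^*$ such that $f$ is a square modulo $u=x-\lambda y$. If it exists, then one of the following holds.
\begin{enumerate}
\item[(a)] $f=u\tau+\tau'$, where $\tau,\tau'$ are terms whose $z$-degrees differ by one, that of $\tau'$ being even.
\item[(b)] $f$ has three terms with consecutive $z$-degrees, and vanishes at a torus point of the line $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero square in $\CC[z]$ with at most three terms is a monomial or the square of a binomial. We apply this to $f(\lambda,1,z)$.

If two terms of $f$ have the same $z$-degree, unimodularity gives $f=(x-\lambda'y)\tau+\tau'$ with $z$-degrees differing by one. Then $\lambda=\lambda'$ and (a) holds. Otherwise $f$ must have three terms $\tau_0,\tau_1,\tau_2$, with $z$-degrees in arithmetic progression, and $\tau_1^2=4\tau_0\tau_2$ on $u=0$. The exponents of $\tau_0/\tau_1$ and $\tau_2/\tau_1$ form a lattice basis. So the $z$-degrees are consecutive and $\tau_0\tau_2/\tau_1^2$ is a constant times $(x/y)^{\pm1}$. This determines $\lambda$, and (b) holds.
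\end{proof}

We call $C$ \emph{generic} if it satisfies the following condition.

\begin{assumption}\label{genass}
There is no linear form $e$ with exactly two terms such that $\ini_wq$ is a square modulo $\ini_we$ at every rational point $w$ of $\Trop V(e)$.
\end{assumption}

\begin{remark}\label{rem-generic}
This is implied by \cite[Assumption 3.3]{LM}. Suppose that it fails for $e$, with $\ini_we=x-\lambda y$ on the ordinary line $M=\Trop V(e)$. Along $M$ the $z$-degree of $\ini_wq$ drops from $4$ to $0$, and Lemma \ref{lem-initiallift} applies at each drop. A vertex of type (b) is isolated in $M\cap\Gamma$ and contributes a drop of two. Vertices of type (a) contribute one each, and come in pairs as the endpoints of edges contained in $M$; these edges have odd $z$-degree and so are bounded. Thus $M\cap\Gamma$ has two components of multiplicity two. A tropical line with one end covering both is a bitangent with the same initial lift $\lambda$ at its two tangencies, and \cite{LM} excludes this.

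The value of $\lambda$ imposed by the first component involves a coefficient of $q$ of $z$-degree at least $3$, and that imposed by the second does not. So Assumption \ref{genass} holds whenever the initial coefficients of $q$ are general.
\end{remark}

Genericity enters only through the next lemma.

\begin{lemma}\label{lem-generic}
If $C$ is generic, then the tropicalization of every bitangent $\ell$ has a vertex $w$, and $\ini_wq$ is not divisible by the cube of a variable.
\end{lemma}

\begin{proof}
Each coordinate line meets $C$ in four distinct points, and Assumption \ref{genass} forbids bitangents with two terms. So $\ell$ has three terms. Rescale so that $w=0$ and $\ini_0\ell=u+\mu z$ with $u=x-\lambda y$. Suppose that $z^3$ divides $\ini_0q$. Being a square modulo $\ini_0\ell$, it has the form $z^3(\beta u+\gamma z)$. At the points $(0,0,s)$ with $s\ge0$, the initial form of $q$ again has this form, and so is a square modulo $u$. For $s<0$ it is a square modulo the initial form of $\ell$, which is $u$. Thus $e=u$ violates Assumption \ref{genass}.
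\end{proof}

\section{Lifting a class of bitangents}\label{sec-lifting}

\subsection{Lifts of equivalent tropical lines}
This subsection does not require genericity.

\begin{proposition}\label{prop-conic}
Let $\ell_1,\ldots,\ell_n$ be distinct lifts of one class. Then $\ell_1\cdots\ell_n$ divides $H^2-q$ for some quadratic form $H$. In particular, $n\le4$.
\end{proposition}

For functions $f,g$ on a curve that have even orders at a point $p$, set
\[
\langle f,g\rangle_p=\bigl(f^{\ord_p(g)/2}\big/g^{\ord_p(f)/2}\bigr)(p).
\]

\begin{lemma}\label{lem-reciprocity}
In the setting of Subsection \ref{subsec-model}, suppose that $f_v$ and $g_v$ are squares for all $v$. Then $\prod_{P\in S}\langle f,g\rangle_P$ has initial coefficient $1$.
\end{lemma}

\begin{proof}
Write $f_v=\varphi^2$ and $g_v=\psi^2$. Weil reciprocity on $\PP^1$, which one checks by splitting $\varphi$ and $\psi$ into linear factors, says that
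\[
\prod_{p\in X_v}\bigl(\varphi^{\ord_p\psi}/\psi^{\ord_p\varphi}\bigr)(p)=\pm1 .
\]
Squaring gives $\prod_{p\in X_v}\langle f_v,g_v\rangle_p=1$. Multiply these identities over all $v$. At a node $p\in X_v\cap X_{v'}$, let $2a,2b$ be the orders of $f_v,g_v$, and put $k=f^b/g^a$. The two factors at $p$ are $k_v(p)$ and $k_{v'}(p)^{-1}$, which cancel by (M1). By (M2), the remaining nontrivial factors are the initial coefficients of the $\langle f,g\rangle_P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-conic}]
Let $\ell_i$ cut out $2P_i+2Q_i$ on $C$. Choose a quadratic form $h_i$ on the plane $L_i=\ker\ell_i\subset K^3$ with $h_i^2=q|_{L_i}$. The cross product $p_{ij}=\ell_i\times\ell_j$ spans $L_i\cap L_j$. Since $C$ is smooth, two bitangents cannot meet on $C$. So $q(p_{ij})\neq0$, and
\[
\varepsilon_{ij}:=h_i(p_{ij})/h_j(p_{ij})=\pm1,\qquad \varepsilon_{ij}=\varepsilon_{ji}.
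\]

As a function of a linear form $m$, the value $h_i(\ell_i\times m)$ is a product of two linear factors, vanishing when $m(P_i)=0$ and $m(Q_i)=0$ respectively. It therefore equals $m(P_i)m(Q_i)$ for suitable coordinate vectors of $P_i$ and $Q_i$. Hence $\varepsilon_{ij}=a_{ij}/a_{ji}$, where $a_{ij}=\ell_j(P_i)\ell_j(Q_i)$. For distinct $i,j,k$, the functions $f=\ell_i/\ell_k$ and $g=\ell_j/\ell_k$ satisfy
\[
\prod_P\langle f,g\rangle_P=\frac{a_{ik}}{a_{ij}}\cdot\frac{a_{ji}}{a_{jk}}\cdot\frac{a_{kj}}{a_{ki}}=\varepsilon_{ij}\varepsilon_{jk}\varepsilon_{ki}.
\]
By Lemmas \ref{lem-squares} and \ref{lem-reciprocity}, this sign is $+1$. Change the signs of $h_2,\ldots,h_n$ so that all $\varepsilon_{1j}=1$. Then all $\varepsilon_{ij}=1$.

We now glue the $h_i$, starting from any extension $H$ of $h_1$. Suppose that $H$ restricts to $h_i$ on $L_i$ for $i<k$. Then $\ell_1\cdots\ell_{k-1}$ divides $H^2-q$, whose restriction to $L_k$ is $(H-h_k)(H+h_k)$. At each $p_{ik}$ with $i<k$, the second factor equals $2h_k(p_{ik})\ne0$. So on $L_k$ the product $\ell_1\cdots\ell_{k-1}$ divides $H-h_k$. Subtracting a multiple of this product from $H$ (the zero multiple if $k>3$), we obtain $H|_{L_k}=h_k$ as well. In the end all the $\ell_i$ divide the quartic form $H^2-q$, which is nonzero because $C$ is smooth.
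\end{proof}

\subsection{Lifts of a single tropical line}
The following observation about quartics with a triple point is used here and again in Section \ref{sec-quartics}.

\begin{lemma}\label{lem-triple}
Let $c,d$ be coprime forms in $y,z$ of degrees $3$ and $4$, over $\CC$ or $K$, and let $c$ have $s$ distinct roots. There are exactly $2^{s-1}$ lines $x=m(y,z)$ on which $xc+d$ is a square. They are given by $m=(h^2-d)/c$, where $h$ is a quadratic form with $h^2\equiv d \pmod c$.
\end{lemma}

\begin{proof}
Dehomogenize so that $c$ keeps degree $3$. Polynomials of degree at most $2$ correspond bijectively to residues modulo $c$. The ring of residues is a product of $s$ local Artinian rings, in each of which the unit $d$ has two square roots. Finally, $m$ determines $h$ up to sign.
\end{proof}

\begin{proposition}\label{prop-three}
Let $C$ be generic and $q=H^2-\ell_1\ell_2\ell_3\ell_4$. If $\ell_1,\ell_2,\ell_3$ tropicalize to the same line $\Lambda$, then so does $\ell_4$.
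\end{proposition}

\begin{proof}
Put $G=\ell_1\ell_2\ell_3\ell_4$. Let $w$ be a point at which neither $\ini_wq$ nor $\ini_wG$ is a square. Then neither summand of $q+G=H^2$ can dominate the other at $w$, so
\begin{equation}\label{eq-initial}
\ini_wq=R^2-\ini_wG
\end{equation}
for a complex quadratic form $R$, possibly zero.

Place the vertex of $\Lambda$ at $0$, and denote initial forms at $0$ by a bar. Suppose that $\ell_4$ does not tropicalize to $\Lambda$. Then $\bar\ell_1,\bar\ell_2,\bar\ell_3$ have three terms and $\bar\ell_4$ has fewer, so $\bar G$ is not a square.

\smallskip
\emph{Case 1: no variable divides $\bar q$.}
Then $\bar q$ is not a monomial, so \eqref{eq-initial} holds at $0$. The Newton polygon of $\bar q$ meets all three sides of the triangle of side $4$. It must contain a corner. Otherwise its vertices would be $(0,i,4-i)$, $(4-j,0,j)$, $(k,4-k,0)$ with $1\le i,j,k\le3$, and their determinant $ijk+(4-i)(4-j)(4-k)$ would exceed the value $4$ required by unimodularity. So we may assume that $y^4$ occurs in $\bar q$. A term without $y$ is joined to it by a primitive edge, and so is $xz^3$ up to symmetry. By unimodularity a third term can only be $y^3z$ or $xyz^2$. Thus
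\[
\bar q=xc(y,z)+d(y,z),\qquad c,d\text{ coprime},\qquad z^2\mid c .
\]
The only singular point of this curve is $o=(1:0:0)$.

If $\bar\ell_4(o)=0$, then $R(o)=0$ and $\bar G=R^2-\bar q$ vanishes to order at least two at $o$. This is impossible, as $\bar\ell_1,\bar\ell_2,\bar\ell_3$ do not vanish there. So all four lines $\bar\ell_i=0$ avoid $o$, and have the form $x=m(y,z)$. They are distinct, since a repeated line would meet $R=0$ in a singular point of $\bar q=0$. Now $\bar q$ is a square on each of these four lines, whereas Lemma \ref{lem-triple} allows at most two.

\smallskip
\emph{Case 2: a variable, say $z$, divides $\bar q$.}
If $\bar q$ is a square, then by (U1) and Lemma \ref{lem-generic} we may take it to be $x^2z^2$. In that event we exchange $x$ and $z$ if necessary, so that the coefficients of $x$ and $y$ in $\ell_4$ have different valuations.

Consider the end $\{(0,0,s):s<0\}$ of $\Lambda$. Near $0$ the initial form of $q$ is divisible by $z$, and far out it is free of $z$. So Lemma \ref{lem-initiallift} applies at some point of this end. Its uniqueness statement shows that, after rescaling the $\ell_i$,
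\[
\bar\ell_1\equiv\bar\ell_2\equiv\bar\ell_3\equiv u=x-\lambda y\pmod z .
\]

We claim that there is a point $w$ on the closed end at which \eqref{eq-initial} holds and $\ini_wq$ is divisible by $z$ but not by $z^3$. If $\bar q$ is not a square, then $w=0$ will do, by Lemma \ref{lem-generic}. If $\bar q=x^2z^2$, let $w$ be the first point at which the end meets $\Gamma$. There $\ini_wq$ consists of $x^2z^2$ and terms of lower $z$-degree, and $\ini_wG=u^3\ini_w\ell_4$, where $\ini_w\ell_4$ does not involve both $x$ and $y$. Neither is a square, so \eqref{eq-initial} holds. It shows that every zero of $\ini_wq$ on $u=0$ is a singular point. By (U1) we are in case (a) of Lemma \ref{lem-initiallift}, with $\tau'=x^2z^2$ and $\tau$ of $z$-degree one. This proves the claim.

Put $n_i=\ini_w\ell_i$, and use $u,y,z$ as coordinates. Modulo $z$, equation \eqref{eq-initial} reads $R^2\equiv u^3n_4$. Hence $R\equiv au^2$ and $n_4=a^2u+bz$ for some $a,b\in\CC$. Write $R=\alpha yz+R_0(u,z)$. Then
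\[
\ini_wq=\alpha^2y^2z^2+2\alpha yzR_0+\bigl(R_0^2-n_1n_2n_3n_4\bigr),
\]
and the bracket is a form in $u$ and $z$ alone. The coefficient of $z$ in $\ini_wq$ is $2a\alpha yu^2+\kappa u^3$ for a constant $\kappa$, which equals $-b$ if $a=0$. By (U2) this coefficient vanishes. Since $n_4\ne0$, we get $a\neq0$ and $\alpha=0$. But then the coefficient of $z^2$ is a multiple of $u^2$, and vanishes too. So $z^3$ divides $\ini_wq$, contrary to the choice of $w$.
\end{proof}

\section{The four lifts of a class and their partitions}\label{sec-quartics}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Let $C$ be a smooth plane quartic over $K$ with smooth tropicalization.
\begin{enumerate}
\item Every class of tropical bitangents has exactly four lifts. Thus finitely many of its members lift, and their lifting multiplicities form a partition of $4$.
\item If $C$ is generic, then every member that lifts has a vertex, and the partition is not $3+1$.
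\item Each of $4$, $2+2$, $2+1+1$ and $1+1+1+1$ occurs for some generic $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $28$ bitangents are distributed among seven classes, with at most four in each by Proposition \ref{prop-conic}. This proves (1). The same proposition gives $q=H^2-\ell_1\ell_2\ell_3\ell_4$ for the suitably scaled lifts of a class, so (2) follows from Lemma \ref{lem-generic} and Proposition \ref{prop-three}.

For (3), we find each partition on a quartic with a triple point, and then perturb the quartic. Choose elements of $K$ with $0<|r_1|<|\rho|<|r_2|<|r_3|$. In the chart $z=1$, let
\[
q_*=xc+d,\qquad c=(y-r_1)(y-r_2)(y-r_3),\qquad d\in\{\,y,\ y(y-\rho),\ 1,\ y^2\,\}.
\]
For a polynomial $h$ of degree at most two, write $h(\infty)$ for its coefficient of $y^2$. By Lemma \ref{lem-triple}, $q_*$ is a square on the four lines
\[
x=m=h(\infty)^2\,y+\frac{h(0)^2-d(0)}{c(0)},\qquad h=\sum_{i=1}^3\pm\sqrt{d(r_i)}\,E_i .
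\]
Here $E_i=\prod_{j\ne i}(y-r_j)/(r_i-r_j)$ are the Lagrange polynomials, which satisfy
\[
\begin{array}{c|ccc}
 i & 1 & 2 & 3\\ \hline
|E_i(0)| & 1 & |r_1/r_2| & |r_1r_2/r_3^2|\\
|E_i(\infty)| & |r_2r_3|^{-1} & |r_2r_3|^{-1} & |r_3|^{-2}
\end{array}
\]
We sort the four lines by the absolute values of the two coefficients of $m$.
\begin{itemize}
\item Let $d=y$. For all signs, the summand $i=1$ strictly dominates in $h(0)$, and the summand $i=2$ in $h(\infty)$. The partition is $4$.
\item Let $d=y(y-\rho)$. Again $i=1$ dominates in $h(0)$. Choose the sign of $h$ so that $|h(r_3)-r_3|=|\rho|$. We have $|h(r_1)-r_1|<|\rho|$, while $|h(r_2)-r_2|$ equals $|\rho|$ for two of the lines and $|r_2|$ for the other two. So $i=2$ dominates in $h(\infty)=\sum_i(h(r_i)-r_i)E_i(\infty)$. The partition is $2+2$.
\item Let $d=1$. The choice $h=1$ gives $m=0$. The choices $h=1-2E_i$ give the nonzero coefficients $4E_i(\infty)^2$ and $4E_i(0)(E_i(0)-1)/c(0)$. Since $E_1+E_2+E_3=1$, we have $|E_1(0)-1|=|r_1/r_2|$. So the absolute values agree for $i=1,2$, and differ for $i=3$. The partition is $2+1+1$.
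\item Let $d=y^2$. The choice $h=y$ gives $m=0$. For $h=y-2r_iE_i$, both coefficients are nonzero, and the three ratios $|h(0)/h(\infty)|=|r_1r_2r_3/r_i|$ are distinct. The partition is $1+1+1+1$.
\end{itemize}

Now let $q$ be close to $q_*$ coefficientwise. At each of our four solutions, the equation $q_*(m,y,z)=h^2$ has linearization $(\dot m,\dot h)\mapsto c\dot m-2h\dot h$. This is an isomorphism of five-dimensional spaces, because $c$ and $h$ are coprime. By Hensel's lemma, $q$ has four bitangents $\ell_i=x-m_i$ close to the lines above, and their tropicalizations give the same partition. Moreover, $q=h_i^2+\ell_ic_i$ with cubic forms $c_i$ close to $c$.

There are generic, tropically smooth $q$ arbitrarily close to $q_*$. Write $q=\sum_k x^kq_k(y)$. Take $q_1=c$, take $q_0$ of degree four close to $d$, and then take $q_2,q_3,q_4$ successively much smaller, so that the ten roots of the $q_k$ have distinct nonzero absolute values. The Newton subdivision then cuts each strip between consecutive powers of $x$ into unimodular triangles. Up to rescaling $x$ and $q$, the initial coefficients are arbitrary, and the valuations are subject only to strict inequalities. So $q$ can be chosen generic, in the sense of Assumption \ref{genass} (see Remark \ref{rem-generic}) or in the stronger sense of \cite{LM}.

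It remains to check that the four $\ell_i$ lift the same class. Fix $B\ge1$ exceeding the absolute values of the coefficients of the four lines $x=m$ of $q_*$. Normalize points $P=(x:y:z)$ of $C$ by $\max(|y|,|z|)=1$. As the forms $c,d$ are coprime, $\max(|c(P)|,|d(P)|)\ge\delta$ for some $\delta>0$ independent of $q$ and $P$. Put $f=\ell_i/\ell_j$ and $\varphi=h_i/h_j$, so that $f=\varphi^2c_j/c_i$ on $C$.

If $|x|\ge B$, then $f(P)$ has initial coefficient $1$. If $|x|<B$ and $q$ is close enough to $q_*$, then $|q_*(P)|<\delta$, which forces $|c(P)|\ge\delta/B$. We may also assume $|c_i(P)-c(P)|<\delta/B$ for all $i$, and then $f(P)$ and $\varphi(P)^2$ have the same initial coefficient. By (M2), each $f_v$ therefore equals $1$ or $\varphi_v^2$. Lemma \ref{lem-squares} shows that $\ell_i$ and $\ell_j$ lift the same class.
\end{proof}

\begin{thebibliography}{BLMPR}

\bibitem[BLMPR]{BLMPR} M. Baker, Y. Len, R. Morrison, N. Pflueger and Q. Ren, \emph{Bitangents of tropical plane quartic curves}, Math. Z. 282 (2016). arXiv:1404.7568.

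\bibitem[BPR]{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. 3 (2016). arXiv:1104.0320.

\bibitem[CJ]{CJ} M. Chan and P. Jiradilok, \emph{Theta characteristics of tropical $K_4$-curves}, in: Combinatorial Algebraic Geometry, Springer, 2017. arXiv:1503.05776.

\bibitem[CM]{CM} M. A. Cueto and H. Markwig, \emph{Combinatorics and real lifts of bitangents to tropical quartic curves}, Discrete Comput. Geom. 69 (2023). arXiv:2004.10891.

\bibitem[CMR]{CMR} M. A. Cueto, H. Markwig and Y. Ren, \emph{A lifting partition theorem for tropical tritangent classes to smooth space sextic curves}, preprint (2026). arXiv:2605.19905.

\bibitem[Do]{Do} I. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem[GRW]{GRW} W. Gubler, J. Rabinoff and A. Werner, \emph{Tropical skeletons}, Ann. Inst. Fourier 67 (2017), 1905--1961.

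\bibitem[JL]{JL} D. Jensen and Y. Len, \emph{Tropicalization of theta characteristics, double covers, and Prym varieties}, Selecta Math. 24 (2018). arXiv:1606.02282.

\bibitem[LM]{LM} Y. Len and H. Markwig, \emph{Lifting tropical bitangents}, J. Symbolic Comput. 96 (2020). arXiv:1708.04480.

\bibitem[Mor]{Mor} R. Morrison, \emph{Tropical images of intersection points}, Collect. Math. 66 (2015).

\bibitem[Ze]{Ze} H. G. Zeuthen, \emph{Sur les diff\'erentes formes des courbes planes du quatri\`eme ordre}, Math. Ann. 7 (1874).

\bibitem[Zh]{Zh} I. Zharkov, \emph{Tropical theta characteristics}, in: Mirror Symmetry and Tropical Geometry, Contemp. Math. 527, Amer. Math. Soc., 2010.

\end{thebibliography}

\end{document}
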